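\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\NN{{\cal N}}
\def\MM{{\cal M}}
\def\WW{{\cal W}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Generic norms and the anti-Daugavet property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For a generic equivalent norm on an infinite dimensional separable
Banach space, we prove that a bounded operator $T$ satisfies
$\|I+T\|=1+\|T\|$ exactly when $\|T\|$ is an eigenvalue of $T$. Hence
the anti-Daugavet property implies neither uniform alternative
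convexity or smoothness nor reflexivity. We also renorm $c_0$ so that
all its closed subspaces have this property, and show that
$c_0(\Gamma)$ and $\ell_1(\Gamma)$ with uncountable $\Gamma$ fail it in
every equivalent norm.
\end{abstract}

{\small\noindent{\bf MSC:} \ 46B03, 46B20, 47A10, 47A30

\noindent{\bf Keywords:} \ Daugavet equation, anti-Daugavet property,
renorming, maximizing sequences}

\section{Introduction}

Throughout, the scalar field $\K$ is $\R$ or $\C$, and our results hold
in both cases. For a Banach space $X$, the symbols $X^*$, $S_X$ and
$L(X)$ denote the dual space, the unit sphere and the algebra of bounded
operators. By $\sigma(T)$ we mean the set of $\lambda\in\K$ for which
$T-\lambda I$ is not invertible. Multiples of the identity $I$ are
called {\it scalar} operators.

The equality
\begin{equation}\label{de}
\|I+T\|=1+\|T\|
\end{equation}
is known as the {\it Daugavet equation}, after the theorem \cite{dau}
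that every compact operator on $C[0,1]$ satisfies it. On any Banach
space, (\ref{de}) holds whenever $\|T\|\in\sigma(T)$, since $\|T\|$ is
then an approximate eigenvalue. We are concerned with the spaces on
which it has no other solutions.

\medskip

{\bf Definition 1.} \ A Banach space $X$ has the {\it anti-Daugavet
property} if $\|T\|\in\sigma(T)$ for every $T\in L(X)$ satisfying
(\ref{de}).

\medskip

Abramovich, Aliprantis and Burkinshaw \cite{aab} established this
property for uniformly convex and for uniformly smooth spaces. They also
showed that a {\it compact} operator $T$ on a locally uniformly convex
space satisfies (\ref{de}) if and only if $\|T\|$ is an eigenvalue.
Kadets \cite{kad} described the finite dimensional spaces with the
anti-Daugavet property. Kadets, Shvidkoy, Sirotkin and Werner
\cite[Section~4]{kssw} characterized the spaces in which the implication
of Definition~1 holds for compact operators. To treat arbitrary
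operators they used the following condition.

\medskip

{\bf Definition 2.} \ A Banach space $X$ is {\it uniformly alternatively
convex or smooth} (uacs) if for any $x_n,y_n\in S_X$ and
$f_n\in S_{X^*}$, the relations $\|x_n+y_n\|\to2$ and $f_n(x_n)\to1$
imply $f_n(y_n)\to1$.

\medskip

Every uacs space is superreflexive and has the anti-Daugavet property
\cite[Lemma~4.4 and Theorem~4.5]{kssw}. In finite dimensions, being uacs
is equivalent to this property. More on uacs spaces can be found in
\cite{har,lt,sir}. These results leave the following question, which to
our knowledge has remained open.

\begin{question}\label{q}
Is every Banach space with the anti-Daugavet property uacs? Is it at
least superreflexive, or reflexive?
\end{question}

The answer to each part is negative. In fact, the property places no
restriction at all on the isomorphism type of a separable space. Let
$\NN(X)$ be the set of equivalent norms on $X$ with the complete metric
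$$
d(p,q)=\sup_{x\neq0}\Bigl|\ln\frac{p(x)}{q(x)}\Bigr|.
$$
For $p\in\NN(X)$ we write $p^*$ for the dual norm and $p(T)$ for the
corresponding norm of an operator $T$.

\begin{theorem}\label{main}
Let $X$ be an infinite dimensional separable Banach space. Then for
every $p$ in a dense $G_\delta$-subset of $\NN(X)$ and every
$T\in L(X)$,
\begin{equation}\label{eig}
p(I+T)=1+p(T)\quad\Longleftrightarrow\quad
\text{$p(T)$ is an eigenvalue of $T$}.
\end{equation}
In particular, $(X,p)$ has the anti-Daugavet property.
\end{theorem}

Thus $c_0$, $\ell_1$, $L_1[0,1]$ and $C[0,1]$ acquire the anti-Daugavet
property after an arbitrarily small change of the norm. Condition
(\ref{eig}) is strictly stronger than this property. It fails for the
usual norm of $\ell_2$, as the diagonal operator with entries $1-1/n$
shows.

Theorem~\ref{main} yields non-uacs examples whenever $X$ is not
superreflexive. The next result yields them for all $X$, including
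$\ell_2$.

\begin{theorem}\label{square}
Every infinite dimensional separable Banach space $X$ has an equivalent
norm $p$ such that $(\ref{eig})$ holds for all $T\in L(X)$ and $(X,p)$
is not uacs.
\end{theorem}

Subspaces of uacs spaces are uacs, so one might try to rescue
Question~\ref{q} by imposing the anti-Daugavet property on all
subspaces. This does not help.

\begin{theorem}\label{her}
There is an equivalent norm on $c_0$ in which every non-zero closed
subspace has the anti-Daugavet property.
\end{theorem}

Finally, separability cannot be dropped from Theorem~\ref{main}.

\begin{theorem}\label{nonsep}
Let $X$ be a Banach space satisfying one of the following conditions for
some uncountable set $\Gamma$:
\begin{itemize}
\item[\rm(\ref{nonsep}.1)] there is a bounded operator
$Q:X\to\ell_1(\Gamma)$ with non-separable range;
\item[\rm(\ref{nonsep}.2)] $X$ contains an isomorphic copy of
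$c_0(\Gamma)$, and every bounded sequence in $X^*$ has a weak$^*$
convergent subsequence.
\end{itemize}
Then no equivalent norm on $X$ has the anti-Daugavet property.
\end{theorem}

This covers $\ell_1(\Gamma)$ and $c_0(\Gamma)$. It also covers
$C[0,1]^*$, because $\mu\mapsto\{\mu(\{t\})\}_{t\in[0,1]}$ maps this
space onto $\ell_1([0,1])$. Applying Theorem~\ref{main} to $C[0,1]$, we
get the following.

\begin{corollary}\label{dual}
The anti-Daugavet property does not pass from a space to its dual.
\end{corollary}

Our proofs draw on several known techniques. We separate maximizing
sequences for $I+T$ according to whether their weak or weak$^*$ limit
vanishes, and we evaluate norms on sums of a fixed vector and a null
sequence. Shkarin \cite{shk} uses these two steps to prove that compact
perturbations of the identity attain their norms. The comparison of such
sums under a contraction is also central to Kalton's work \cite{kal} on
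property $(M)$. Category arguments in $\NN(X)$ go back to Fabian,
Zaj\'\i\v cek and Zizler \cite{fzz}, and Lemma~\ref{rot} below is a
version of theirs. The stabilization over countable sets in
Section~\ref{s5} is the device used by Dowling, Lennard and Turett
\cite{dlt1,dlt2} for renormings of $\ell_1(\Gamma)$ and $c_0(\Gamma)$.
The main new step is Lemma~\ref{key}.

\section{Rigid norms}\label{s2}

The first lemma is standard.

\begin{lemma}\label{seq}
Let $T\neq0$ be an operator on a Banach space $Y$ satisfying
$(\ref{de})$, and let $S=T/\|T\|$. Then there are $x_n\in S_Y$ and
$f_n\in S_{Y^*}$ such that each of the sequences $\|Sx_n\|$ and
$\|S^*f_n\|$ tends to $1$, and each of the sequences $\|x_n+Sx_n\|$ and
$\|f_n+S^*f_n\|$ tends to $2$. If $S$ is scalar, then $S=I$.
\end{lemma}

\begin{proof}
Choose $x_n\in S_Y$ and $f_n\in S_{Y^*}$ with
$f_n(x_n)+\|T\|f_n(Sx_n)\to1+\|T\|$. The numbers $f_n(x_n)$ and
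$f_n(Sx_n)$ have modulus at most $1$, so both tend to $1$. All the
assertions follow.
\end{proof}

In the rest of this section and in Section~\ref{s3}, $X$ is an infinite
dimensional separable Banach space. For $p\in\NN(X)$, let $\WW(p)$ be
the set of weak$^*$ null sequences $\{f_n\}$ in $X^*$ with $p^*(f_n)=1$
for all $n$.

\medskip

{\bf Definition 3.} \ A norm $p\in\NN(X)$ is {\it rigid} if it has the
following two properties:
\begin{itemize}
\item[(R1)] if $p^*(f_n)\to1$, $p^*(g_n)\to1$ and $p^*(f_n+g_n)\to2$,
then $f_n-g_n$ is weak$^*$ null;
\item[(R2)] if $S\in L(X)$, $p(S)\leq1$ and $p^*(S^*f_n)\to1$ for some
$\{f_n\}\in\WW(p)$, then $S$ is scalar.
\end{itemize}

Property (R1) is the familiar weak$^*$ uniform rotundity of $p^*$.

\begin{proposition}\label{rig}
If $p$ is rigid, then $(\ref{eig})$ holds for every $T\in L(X)$.
\end{proposition}

\begin{proof}
If $p(T)$ is an eigenvalue, then clearly $p(I+T)=1+p(T)$. Conversely,
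let $p(I+T)=1+p(T)$. We may assume that $T\neq0$. Put $S=T/p(T)$ and
$W=I-S$. We have to show that $W$ is not injective. If $S$ is scalar,
then $W=0$ by Lemma~\ref{seq}. So assume that $S$ is not scalar.

Take $f_n$ as in Lemma~\ref{seq}, applied to $(X,p)$. Since $X$ is
separable, we may assume that $f_n$ weak$^*$ converges to some $f$. By
(R2), $f\neq0$. By (R1), $f_n-S^*f_n$ is weak$^*$ null, so $W^*f=0$.
Hence $W$ is not invertible.

Next, we claim that every bounded sequence $\{g_n\}$ in $X^*$ with
$p^*(W^*g_n)\to0$ has a norm convergent subsequence. We may assume that
$g_n$ weak$^*$ converges to some $g$, and then $W^*g=0$. Suppose that
$p^*(g_n-g)$ does not tend to $0$. Normalizing a subsequence of
$\{g_n-g\}$, we obtain $\{h_n\}\in\WW(p)$ with $p^*(h_n-S^*h_n)\to0$.
Then $p^*(S^*h_n)\to1$, contrary to (R2). This proves the claim.

It follows that $W^*$ has closed range. Otherwise there would be a
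bounded sequence $\{g_n\}$ at distance $1$ from $\ker W^*$ with
$p^*(W^*g_n)\to0$, and the limit of a norm convergent subsequence would
lie in $\ker W^*$. By the closed range theorem, $W$ has closed range too.

Suppose that $W$ is injective. Then $p(Wx)\geq c\,p(x)$ for some $c>0$
and all $x\in X$. The operator $W+\frac c3I=(1+\frac c3)I-S$ is
invertible because $p(S)=1$, and the norm of its inverse is at most
$\frac3{2c}$. Since $\frac c3\cdot\frac3{2c}<1$, the operator $W$ is
invertible. This contradiction completes the proof.
\end{proof}

\section{Rank one perturbations of norms}\label{s3}

By a theorem of Ovsepian and Pe\l czy\'nski \cite{op}, there are
$e_n\in S_X$ and $e_n^*\in X^*$, $n\in\N$, with the following
properties:
\begin{itemize}
\item $e_i^*(e_j)=\delta_{ij}$ and $\sup_n\|e_n^*\|<\infty$;
\item the linear span $E$ of the $e_n$ is dense in $X$;
\item the linear span $F$ of the $e_n^*$ separates the points of $X$.
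\end{itemize}
We fix such a system. The sequence $\{e_n^*\}$ is weak$^*$ null and
$\|e_n^*\|\geq1$, so $\WW(p)$ is non-empty for every $p\in\NN(X)$.

Given $p\in\NN(X)$, $\delta>0$, $z\in E$ and $\phi\in F$, each of the
following formulas defines a norm $q\in\NN(X)$:
\begin{align}
q(x)^2&=p(x)^2+\delta|\phi(x)|^2,\label{p1}\\
q^*(f)^2&=p^*(f)^2+\delta|f(z)|^2,\label{p2}\\
q^*(f)&=p^*(f)+\delta|f(z)|.\label{p3}
\end{align}
Indeed, the last two define weak$^*$ lower semicontinuous equivalent
norms on $X^*$, and such norms are dual. In each case $q\to p$ as
$\delta\to0$. We also note that if $p_m\to p$ in $\NN(X)$, then
$p_m^*\to p^*$ uniformly on bounded subsets of $X^*$.

We call $\MM\subseteq\NN(X)$ {\it admissible} if it is non-empty, closed
and stable under the operations (\ref{p1})--(\ref{p3}) for all $\delta$,
$z$ and $\phi$. An admissible set is a complete metric space.

\begin{lemma}\label{rot}
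Let $\MM$ be admissible. Then {\rm(R1)} holds for all $p$ in a dense
$G_\delta$-subset of $\MM$.
\end{lemma}

\begin{proof}
For $i,k\in\N$, let $\gamma_{i,k}(p)$ be the infimum of
$$
2p^*(f)^2+2p^*(g)^2-p^*(f+g)^2
$$
over all $f,g\in X^*$ such that $\|f\|\leq k$, $\|g\|\leq k$ and
$|(f-g)(e_i)|\geq1/k$. The function $\gamma_{i,k}$ is non-negative and
continuous. If $q$ is given by (\ref{p2}) with $z=e_i$, then the
parallelogram identity in $\K$ gives $\gamma_{i,k}(q)\geq\delta/k^2$.
Hence each set $\{p\in\MM:\gamma_{i,k}(p)>0\}$ is open and dense in
$\MM$. Let $p$ belong to all these sets, and let $f_n$ and $g_n$ be as
in (R1). These sequences are bounded and the above expression tends to
$0$ along them. So $(f_n-g_n)(e_i)\to0$ for each $i$, and $f_n-g_n$ is
weak$^*$ null. It remains to apply the Baire theorem.
\end{proof}

For $p\in\NN(X)$ and $\psi\in X^*$, put
\begin{align*}
\rho_p^+(\psi)&=\sup_{\{f_n\}\in\WW(p)}\ \limsup_{n\to\infty}
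\frac{p^*(f_n+\psi)+p^*(f_n-\psi)}2,\\
\rho_p^-(\psi)&=\inf_{\{f_n\}\in\WW(p)}\ \liminf_{n\to\infty}
\frac{p^*(f_n+\psi)+p^*(f_n-\psi)}2.
\end{align*}

\begin{lemma}\label{cont}
If $p_m\to p$ in $\NN(X)$, then $\rho^\pm_{p_m}\to\rho^\pm_p$ uniformly
on bounded subsets of $X^*$.
\end{lemma}

\begin{proof}
Let $d(p,q)\leq\epsilon$, so that
$e^{-\epsilon}p^*\leq q^*\leq e^\epsilon p^*$. The formula
$g_n=f_n/q^*(f_n)$ gives a bijection $\{f_n\}\mapsto\{g_n\}$ from
$\WW(p)$ onto $\WW(q)$, and $p^*(g_n-f_n)\leq e^\epsilon-1$. Therefore
$$
|q^*(g_n\pm\psi)-p^*(f_n\pm\psi)|\leq
(e^\epsilon-1)(1+e^\epsilon+p^*(\psi)).
$$
The same bound then holds for $|\rho_q^\pm(\psi)-\rho_p^\pm(\psi)|$.
\end{proof}

For $z\in E$, $\phi\in F$ and $k\in\N$, let $U(z,\phi,k)$ be the set of
$p\in\NN(X)$ for which there is $t>0$ such that
\begin{equation}\label{U}
\rho_p^+(t\phi)<\inf\{\rho_p^-(t\psi):\|\psi\|\leq k,\
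|\psi(z)|\geq1/k\},
\end{equation}
where $\inf\varnothing=+\infty$. By Lemma~\ref{cont}, $U(z,\phi,k)$ is
open.

\begin{lemma}\label{key}
Let $\MM$ be admissible, $z\in E$, $\phi\in F$ and $\phi(z)=0$. Then
$U(z,\phi,k)\cap\MM$ is dense in $\MM$ for every $k\in\N$.
\end{lemma}

\begin{proof}
Let $p\in\MM$ and $\delta>0$. Define $q,s\in\MM$ by
$$
q(x)^2=p(x)^2+\delta|\phi(x)|^2,\qquad s^*(f)=q^*(f)+\delta|f(z)|.
$$
Since $s\to p$ as $\delta\to0$, it is enough to show that
$s\in U(z,\phi,k)$.

The map $x\mapsto(x,\sqrt\delta\,\phi(x))$ embeds $(X,q)$ isometrically
into the $\ell_2$-sum of $(X,p)$ and $\K$. By the Hahn--Banach theorem,
$$
q^*(f)^2=\min_{a\in\K}\bigl(p^*(f-a\phi)^2+\delta^{-1}|a|^2\bigr).
$$
If the minimum is attained at $a$, then
$q^*(f\pm t\phi)^2\leq p^*(f-a\phi)^2+\delta^{-1}|a\pm t|^2$ for $t>0$.
Adding these two inequalities, we get
\begin{equation}\label{smooth}
\frac{q^*(f+t\phi)+q^*(f-t\phi)}2\leq
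\Bigl(\frac{q^*(f+t\phi)^2+q^*(f-t\phi)^2}2\Bigr)^{1/2}\leq
\Bigl(q^*(f)^2+\frac{t^2}\delta\Bigr)^{1/2}.
\end{equation}

Now let $\{f_n\}\in\WW(s)$. Then $f_n(z)\to0$, and so $q^*(f_n)\to1$.
Since $\phi(z)=0$, we have
$s^*(f_n\pm t\phi)=q^*(f_n\pm t\phi)+\delta|f_n(z)|$. Thus
(\ref{smooth}) gives
\begin{equation}\label{up}
\rho_s^+(t\phi)\leq1+\frac{t^2}{2\delta}.
\end{equation}
On the other hand, for any $\psi\in X^*$, the triangle inequality for
$q^*$ and for the modulus gives
$$
\frac{s^*(f_n+t\psi)+s^*(f_n-t\psi)}2\geq q^*(f_n)+\delta t|\psi(z)|.
$$
Hence
\begin{equation}\label{low}
\rho_s^-(t\psi)\geq1+\delta t|\psi(z)|.
\end{equation}
By (\ref{up}) and (\ref{low}), the norm $s$ satisfies (\ref{U}) for
$0<t<2\delta^2/k$.
\end{proof}

\begin{proposition}\label{gen}
Every admissible set $\MM$ has a dense $G_\delta$-subset consisting of
rigid norms.
\end{proposition}

\begin{proof}
Let $\Pi$ be the countable set of all pairs $(e_i,e_j^*)$ and
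$(e_i+e_j,\,e_i^*-e_j^*)$ with $i\neq j$. Then $\phi(z)=0$ for every
$(z,\phi)\in\Pi$. By Lemmas~\ref{rot} and~\ref{key} and the Baire
theorem, it suffices to verify (R2) for a norm $p$ which belongs to
$U(z,\phi,k)$ for all $(z,\phi)\in\Pi$ and $k\in\N$.

Let $p(S)\leq1$, $\{f_n\}\in\WW(p)$ and $p^*(S^*f_n)\to1$. Discarding
finitely many terms, we may put $g_n=S^*f_n/p^*(S^*f_n)$. Then
$\{g_n\}\in\WW(p)$ and $p^*(g_n-S^*f_n)\to0$. Since
$p^*(S^*f_n\pm tS^*\phi)\leq p^*(f_n\pm t\phi)$, we obtain
\begin{equation}\label{cmp}
\rho_p^-(tS^*\phi)\leq\rho_p^+(t\phi)\quad
\text{for all $\phi\in X^*$ and $t>0$}.
\end{equation}
Let $(z,\phi)\in\Pi$. If $\phi(Sz)\neq0$, then $\psi=S^*\phi$ satisfies
$\|\psi\|\leq k$ and $|\psi(z)|\geq1/k$ for some $k$, and (\ref{cmp})
contradicts (\ref{U}). Hence $\phi(Sz)=0$.

The pairs of the first kind give $e_j^*(Se_i)=0$ for $j\neq i$. As $F$
separates points, $Se_i=\lambda_ie_i$ with $\lambda_i=e_i^*(Se_i)$. The
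pairs of the second kind now give $\lambda_i=\lambda_j$. Since $E$ is
dense, $S$ is scalar.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The set $\NN(X)$ is admissible. By Proposition~\ref{gen}, it has a dense
$G_\delta$-subset of rigid norms. By Proposition~\ref{rig}, each of them
satisfies (\ref{eig}).

\subsection{Proof of Theorem~\ref{square}}

Put $x_n=e_{2n-1}+e_{2n}$ and $y_n=e_{2n-1}-e_{2n}$. Let $\MM$ be the
set of $p\in\NN(X)$ such that
$$
\limsup_{n\to\infty}p(x_n)\leq1,\qquad
\limsup_{n\to\infty}p(y_n)\leq1,\qquad
\limsup_{n\to\infty}p^*(e_n^*)\leq1.
$$
This set is closed and contains the norm
$x\mapsto\max\{\|x\|/2,\ \sup_n|e_n^*(x)|\}$. Let $p\in\MM$. If $q$ is
given by (\ref{p1}), then $q^*\leq p^*$, while $q(x_n)=p(x_n)$ and
$q(y_n)=p(y_n)$ for large $n$. If $q$ is given by (\ref{p2}) or
(\ref{p3}), then $q\leq p$, while $q^*(e_n^*)=p^*(e_n^*)$ for large $n$.
So $q\in\MM$ in all cases, and $\MM$ is admissible. By
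Propositions~\ref{gen} and~\ref{rig}, some $p\in\MM$ satisfies
(\ref{eig}).

For this $p$, the equalities $e_{2n}^*(x_n)=1$ and $e_{2n}^*(y_n)=-1$
force $p(x_n)$, $p(y_n)$ and $p^*(e_{2n}^*)$ to tend to $1$. Also
$p(x_n+y_n)\to2$, because $e_{2n-1}^*(x_n+y_n)=2$. After normalization,
the sequences $x_n$, $y_n$ and $f_n=e_{2n}^*$ violate Definition~2.

\section{Subspaces of $c_0$}\label{s4}

Here we argue in the space itself rather than in its dual, which allows
us to pass to subspaces. Let $|\cdot|_\infty$ be the usual norm of $c_0$
and let $\Phi$ be a countable dense subset of $c_0^*$. We use the
elementary fact that if $\{x_n\}$ is weakly null and
$|x_n|_\infty\to c$, then
\begin{equation}\label{split}
|x_n+y|_\infty\to\max\{c,|y|_\infty\}\quad\text{for every $y\in c_0$}.
\end{equation}

A norm on $\R^{m+1}$ is {\it absolute} if it depends only on the moduli
of the coordinates. It is then non-decreasing in each modulus. Let
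$\MM_0\subset\NN(c_0)$ consist of all norms
\begin{equation}\label{abs}
p(x)=N(|x|_\infty,|\phi_1(x)|,\dots,|\phi_m(x)|),
\end{equation}
where $m\in\N$, $\phi_j\in c_0^*$ and $N$ is an absolute norm. Let $\MM$
be the closure of $\MM_0$ in $\NN(c_0)$. If $p\in\MM_0$, $\phi\in c_0^*$
and $\delta>0$, then both $p+\delta|\phi|$ and
$(p^2+\delta|\phi|^2)^{1/2}$ belong to $\MM_0$.

The norms (\ref{abs}) with $N$ differentiable away from $0$ are dense in
$\MM$. Indeed, $N$ is the limit as $\eta\to0$ of the duals of the
strictly convex absolute norms $((N^*)^2+\eta\|\cdot\|_2^2)^{1/2}$.

\begin{lemma}\label{c0}
There is $p\in\MM$ with the following properties:
\begin{itemize}
\item[\rm(\ref{c0}.1)] if $p(x_n)\to1$, $p(y_n)\to1$ and
$p(x_n+y_n)\to2$, then $x_n-y_n$ is weakly null;
\item[\rm(\ref{c0}.2)] if $Y$ is a closed subspace of $c_0$,
$S\in L(Y)$, $p(S)\leq1$ and $p(Sx_n)\to1$ for some weakly null sequence
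$\{x_n\}$ in $Y$ with $p(x_n)=1$, then $S$ is scalar.
\end{itemize}
\end{lemma}

\begin{proof}
For $\phi\in\Phi$ and $k\in\N$, let $G(\phi,k)$ be the set of $p\in\MM$
for which
$$
\inf\{2p(x)^2+2p(y)^2-p(x+y)^2:|x|_\infty,|y|_\infty\leq k,\
|\phi(x-y)|\geq1/k\}>0.
$$
This set is open. It is dense, since it contains
$(p^2+\delta|\phi|^2)^{1/2}$ for all $p\in\MM_0$ and $\delta>0$. As in
Lemma~\ref{rot}, a norm lying in every $G(\phi,k)$ satisfies
(\ref{c0}.1).

For $y\in c_0$, put
$$
\tau_p^+(y)=\sup\limsup_{n\to\infty}p(x_n+y),\qquad
\tau_p^-(y)=\inf\liminf_{n\to\infty}p(x_n+y),
$$
where the supremum and the infimum are taken over weakly null sequences
in $c_0$ with $p(x_n)=1$. The normalization argument of Lemma~\ref{cont}
shows that $\tau_p^\pm(y)$ are continuous in $p$, uniformly on bounded
sets of $y$. Hence the set $V(\phi,k)$ of those $p\in\MM$ for which
\begin{equation}\label{V}
\inf\{\tau_p^-(tw)-\tau_p^+(ty):|y|_\infty,|w|_\infty\leq k,\
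|\phi(w)|\geq|\phi(y)|+1/k\}>0
\end{equation}
for some $t>0$ is open in $\MM$.

To see that $V(\phi,k)$ is dense, take $p$ as in (\ref{abs}) with
differentiable $N$, and let $s=p+\delta|\phi|$ and
$c=1/N(1,0,\dots,0)$. If $\{x_n\}$ is weakly null and $s(x_n)=1$, then
$|x_n|_\infty\to c$. By (\ref{split}), for $|y|_\infty\leq k$ and
$0<t\leq c/k$,
$$
\tau_s^\pm(ty)=N(c,t|\phi_1(y)|,\dots,t|\phi_m(y)|)+\delta t|\phi(y)|.
$$
The function $N$ is even in each variable, so its partial derivatives in
the last $m$ variables vanish at $(c,0,\dots,0)$. Thus
$\tau_s^\pm(ty)=1+\delta t|\phi(y)|+o(t)$ as $t\to0$, uniformly for
$|y|_\infty\leq k$. The infimum in (\ref{V}) for $s$ is therefore at
least $\delta t/k-o(t)$, and $s\in V(\phi,k)$. Letting $\delta\to0$, we
obtain density.

By the Baire theorem, some $p$ belongs to all the sets $G(\phi,k)$ and
$V(\phi,k)$. Let $Y$, $S$ and $\{x_n\}$ be as in (\ref{c0}.2). The
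sequence $\{Sx_n\}$ is weakly null, $p(Sx_n)\to1$ and
$p(Sx_n+tSy)\leq p(x_n+ty)$. Hence $\tau_p^-(tSy)\leq\tau_p^+(ty)$ for
all $y\in Y$ and $t>0$. By (\ref{V}), $|\phi(Sy)|\leq|\phi(y)|$ for all
$\phi\in\Phi$, and so for all $\phi\in c_0^*$. Consequently $Sy$ is a
multiple of $y$ for each $y\in Y$, and $S$ is scalar.
\end{proof}

\subsection{Proof of Theorem~\ref{her}}

Equip $c_0$ with the norm $p$ of Lemma~\ref{c0}. Let $Y$ be a non-zero
closed subspace and let $T\in L(Y)$ satisfy (\ref{de}). We may assume
that $T\neq0$. Take $S$ and $x_n$ from Lemma~\ref{seq}. Since $Y^*$ is
separable, we may assume that $x_n$ weak$^*$ converges in $Y^{**}$ to
some $\xi$.

If $\xi=0$, then $S$ is scalar by (\ref{c0}.2), and $S=I$ by
Lemma~\ref{seq}. If $\xi\neq0$, then $x_n-Sx_n$ is weakly null by
(\ref{c0}.1), so $S^{**}\xi=\xi$. In either case $I-S$ is not
invertible. Thus $p(T)\in\sigma(T)$.

\section{Non-separable spaces}\label{s5}

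\begin{lemma}\label{bad}
Let $X$ be a Banach space, and let $x_n\in X$ and $g_n\in X^*$ have norm
at most $1$ and satisfy $|g_n(x_n)-1|\leq2^{-n}$. Assume that one of the
following conditions holds:
\begin{itemize}
\item[\rm(\ref{bad}.1)] $\sum_n|g_n(x)|\leq\|x\|$ for all $x\in X$;
\item[\rm(\ref{bad}.2)] $\sum_n|f(x_n)|\leq\|f\|$ for all $f\in X^*$,
and $\{g_n\}$ is weak$^*$ null.
\end{itemize}
Then $X$ does not have the anti-Daugavet property.
\end{lemma}

\begin{proof}
Put $Tx=\sum_ng_{2n}(x)x_{2n-1}$. Under (\ref{bad}.1) the series
converges absolutely. Under (\ref{bad}.2) it converges because
$g_{2n}(x)\to0$ and $\|\sum a_nx_n\|\leq\max|a_n|$ for finite sums. In
both cases $\|T\|\leq1$. It suffices to prove that
\begin{equation}\label{two}
\|T^2\|\leq1/2\quad\text{and}\quad\|I+T\|=2.
\end{equation}
Indeed, then $\|T\|=1$ and (\ref{de}) holds, while $I-T$ has the inverse
$(I+T)(I-T^2)^{-1}$.

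Assume (\ref{bad}.1). Then $\sum_{m\neq n}|g_m(x_n)|\leq2^{-n}$. Hence
$\|Tx_{2n-1}\|\leq1/2$, and the equality
$T^2x=\sum_ng_{2n}(x)Tx_{2n-1}$ gives $\|T^2\|\leq1/2$. Moreover,
$\|Tx_{2n}-x_{2n-1}\|\to0$ and
$$
\|x_{2n}+x_{2n-1}\|\geq|g_{2n}(x_{2n}+x_{2n-1})|+
|g_{2n-1}(x_{2n}+x_{2n-1})|\to2.
$$
Thus $\|(I+T)x_{2n}\|\to2$, which proves (\ref{two}).

Assume (\ref{bad}.2). Then $\sum_{m\neq n}|g_n(x_m)|\leq2^{-n}$ and
$T^*f=\sum_nf(x_{2n-1})g_{2n}$. The same computation, with vectors and
functionals interchanged, gives $\|T^*g_{2n}\|\leq1/2$,
$\|T^*g_{2n-1}-g_{2n}\|\to0$ and $\|g_{2n-1}+g_{2n}\|\to2$. So
(\ref{two}) holds for $T^*$, and hence for $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{nonsep}}

Both hypotheses are invariant under renorming. We may therefore work
with the given norm of $X$.

{\bf Case} (\ref{nonsep}.1). For a countable $A\subset\Gamma$, let $R_A$
be the projection of $\ell_1(\Gamma)$ which erases the coordinates in
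$A$. The number $\|R_AQ\|$ is positive, since the range of $Q$ is not
separable, and it does not increase with $A$. Its infimum is attained at
the union $A_0$ of any minimizing sequence of countable sets. Replacing
$Q$ by $R_{A_0}Q/\|R_{A_0}Q\|$, we may assume that $\|R_AQ\|=1$ for
every countable $A$, including $A=\varnothing$.

Choose $x_n\in S_X$ inductively so that $\|R_{A_n}Qx_n\|>1-2^{-n}$,
where $A_n$ is the union of the supports of $Qx_j$ with $j<n$. The sets
$B_n=A_{n+1}\setminus A_n$ are pairwise disjoint. For $\gamma\in B_n$,
take $\theta_\gamma\in\K$ with $|\theta_\gamma|=1$ and
$\theta_\gamma(Qx_n)_\gamma\geq0$, and put
$$
g_n(x)=\sum_{\gamma\in B_n}\theta_\gamma(Qx)_\gamma.
$$
Then $g_n(x_n)=\|R_{A_n}Qx_n\|$ and
$\sum_n|g_n(x)|\leq\|Qx\|\leq\|x\|$. So Lemma~\ref{bad} applies.

{\bf Case} (\ref{nonsep}.2). Let $J:c_0(\Gamma)\to X$ be an isomorphic
embedding. As above, the norm of the restriction of $J$ to
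$c_0(\Gamma\setminus A)$ attains a positive minimum over countable sets
$A$. After removing a countable set from $\Gamma$ and rescaling $J$, we
may assume that all these norms equal $1$.

We can now choose inductively disjointly supported unit vectors
$v_n\in c_0(\Gamma)$ such that $u_n=Jv_n$ satisfies $\|u_n\|>1-4^{-n}$.
Since $\|\sum a_nu_n\|\leq\max|a_n|$ for finite sums,
\begin{equation}\label{wuc}
\sum_n|f(u_n)|\leq\|f\|\quad\text{for all $f\in X^*$}.
\end{equation}
Take $f_n\in S_{X^*}$ with $f_n(u_n)=\|u_n\|$. Passing to a subsequence
of the pairs $(u_n,f_n)$, we may assume that $\{f_n\}$ is weak$^*$
convergent. By (\ref{wuc}), $|f_n(u_m)|<4^{-n}$ for $m\neq n$. Put
$$
x_n=u_{2n}-u_{2n-1},\qquad g_n=(f_{2n}-f_{2n-1})/2.
$$
Then $\|x_n\|\leq1$, $\|g_n\|\leq1$ and
$|g_n(x_n)-1|\leq4^{-2n}+4^{1-2n}\leq2^{-n}$. The sequence $\{g_n\}$ is
weak$^*$ null, so (\ref{wuc}) yields (\ref{bad}.2). Lemma~\ref{bad}
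completes the proof.

\section{Concluding remarks}

{\bf 1.} \ The numerical radius of $T$ equals $\|T\|$ if and only if
$\omega T$ satisfies (\ref{de}) for some $\omega\in\K$ with $|\omega|=1$,
see \cite{dmpw}. Hence, for the norms of Theorem~\ref{main}, the
numerical radius of $T$ equals its norm exactly when $T$ has an
eigenvalue of modulus $\|T\|$.

\bigskip

\noindent{\bf 2.} \ Question~\ref{q} has an affirmative answer if the
hypothesis is placed on $\ell_r(X)$ for some $1\leq r<\infty$. Indeed,
if $X$ is not uacs, there are $x_n,y_n\in S_X$, $f_n\in S_{X^*}$ and
$\epsilon>0$ with $\|x_n+y_n\|\to2$, $f_n(x_n)\to1$ and
$|1-f_n(y_n)|\geq\epsilon$. The operators $T_nx=f_n(x)y_n$ satisfy
$\|T_n\|=1$, $\|I+T_n\|\to2$ and $\|(I-T_n)^{-1}\|\leq1+1/\epsilon$.
Their direct sum shows that $\ell_r(X)$ fails the anti-Daugavet
property. By Theorem~\ref{square}, this property is therefore not stable
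under infinite $\ell_r$-sums.

\bigskip

\noindent{\bf 3.} \ By (R2), every surjective linear isometry of a rigid
norm is scalar. The existence of equivalent norms with only scalar
surjective isometries is due to Bellenot \cite{bel} for separable real
spaces and to Jarosz \cite{jar} in general.

\bigskip

\noindent{\bf 4.} \ We do not know whether Theorem~\ref{her} extends to
all separable Banach spaces. Nor do we know whether every non-separable
reflexive space has an equivalent norm with the anti-Daugavet property.

\end{document}
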